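\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\algg}{\mathfrak g}
\newcommand{\algn}{\mathfrak n}
\newcommand{\algp}{\mathfrak p}
\newcommand{\alga}{\mathfrak a}
\newcommand{\algt}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\univ}{\mathcal U}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\title{Spinors and Siladi\'c's basis of the basic $A_2^{(2)}$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

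\begin{abstract}
We give a short proof of Siladi\'c's theorem on a monomial basis of the level 1
standard module for $A_2^{(2)}$. Spanning is read off from anticommutators of
$3\times 3$ matrices. For linear independence we count $2\cdot 7^k$ monomials
with parts at most $8k+1$, and show that their images in a finite dimensional
spin module span a submodule with at least that many distinct weights. The proof
uses no relations among relations, character formula, partition identity or
computer calculation. Siladi\'c's two combinatorial identities follow.
\end{abstract}
\footnotetext[1]{{\em keywords:} twisted affine Lie algebras, monomial bases,
pure spinors, coinvariants, Siladi\'c's identity}

\section{Introduction}
The link between bases of standard modules and partitions with difference
conditions goes back to the work of J. Lepowsky and R. L. Wilson \cite{LW} on the
Rogers--Ramanujan identities. S. Capparelli \cite{C} found new identities in this
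way. A. Meurman and M. Primc \cite{MP1,MP2} obtained bases by discarding from a
Poincar\'e--Birkhoff--Witt spanning set every monomial that contains the leading
term of a relation. The hard part of such a theorem is the linear independence of
the monomials that remain.

I. Siladi\'c \cite{S} proved a theorem of this kind for the basic
$A_2^{(2)}$-module $L=L(\Lambda_1)$. In the gradation of type $(2,1)$ the
subalgebra $\algn_-$ has a basis $x_1,x_2,\ldots$ with one root vector in each
degree. His main result says that the vectors $x_{m_r}\cdots x_{m_1}v_\Lambda$
form a basis of $L$ when $(m_1,\ldots,m_r)$ runs through the partitions described
in the following consequence.

\medskip\noindent{\bf Theorem A} (Siladi\'c) {\em There are as many partitions of
$n$ into distinct odd parts as partitions of $n$ in which $2$ is not a part and any
two consecutive parts $a\le b$ satisfy $b-a\ge 9$ or one of the conditions}
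\begin{equation}\label{allowed}
\begin{array}{ll}
b-a=8,\ \ a\not\equiv 2,6 \pmod 8,\qquad & b-a=6,\ \ a\text{ odd},\\
b-a=7,\ \ a\not\equiv 3,6 \pmod 8, & b-a=5,\ \ a\equiv 4,7\pmod 8.
\end{array}
\end{equation}

The proof in \cite{S} finds the leading terms of 27 twisted vertex operators,
counts their embeddings in partitions of length 3, and constructs a matching 161
dimensional space of relations among relations. The initial conditions need a
further calculation. Later J. Dousse \cite{D1,D2} proved Theorem A by
$q$-difference equations, and I. Konan \cite{Ko1,Ko2} proved it by a bijection.
Either proof, combined with Siladi\'c's leading terms and the character of $L$,
gives a second route to the basis theorem.

The proof given here (Theorem \ref{main}) rests on three observations.
\begin{enumerate}
\item If the sum of the parts is ignored, the partitions are easy to count:
exactly $2\cdot 7^k$ of them have all parts at most $8k+1$
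(subsection \ref{secCount}).
\item The quadratic relations on $L$ come from the kernel of the anticommutator
map $S^2\mathfrak{sl}(3,\C)\to\mathfrak{gl}(3,\C)$. This explains the conditions
\eqref{allowed} and gives spanning without writing the relations down
(subsection \ref{secLead}).
\item A pure spinor in dimension $6k+3$ satisfies the defining relations of
$v_\Lambda$. The quotient of $L$ that it generates has at least $2\cdot 7^k$
weights, because a nonzero polynomial has no more roots than its degree
(subsection \ref{secQuot}). The monomials counted in the first step span this
quotient, so they are independent.
\end{enumerate}

The closest earlier work is that of B. Feigin, R. Kedem, S. Loktev, T. Miwa and
E. Mukhin \cite{FKLMM}. They proved independence of the analogous monomials for
$A_1^{(1)}$ by comparing the number of bounded monomials with the dimension of a
space of coinvariants, which they obtained from the Verlinde rule. We borrow this
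scheme. The Verlinde rule is replaced by the third observation, which uses a finite
dimensional variant of the spinor construction of \cite{Fr,KP}. Reduction by
leading terms is the method of \cite{MP1,S}; we carry it out in the graded module
of the PBW filtration, as in \cite{Fe}. The use of residues modulo 8 in
\eqref{allowed}, and recursion on the largest part, are taken from \cite{D1}.

The next two subsections state the classical facts that we use.

\subsection{Standard modules}
Let $L(\Lambda)$ be a standard module for an affine Lie algebra with canonical
generators $e_i,f_i,h_i$, and let $\algn_-$ be the subalgebra generated by the
$f_i$. The module is unitarizable \cite[Theorem 11.7]{K}, and by
\cite[Corollary 10.4]{K} there is an isomorphism of $\algn_-$-modules
\begin{equation}\label{presentation}
L(\Lambda)\cong\univ(\algn_-)\Big/\sum_i\univ(\algn_-)f_i^{\Lambda(h_i)+1},
\qquad v_\Lambda\mapsto 1.
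\end{equation}
On a level 1 standard module for $A_1^{(1)}$ we have, for a root vector
$e\in\mathfrak{sl}(2,\C)$ and all $n\in\Z$ (see \cite{LP}),
\begin{equation}\label{esquare}
\sum_{i+j=n}e(i)e(j)=0.
\end{equation}

\subsection{Spin modules}
Let $U$ be an odd dimensional complex space with a nondegenerate symmetric
bilinear form, and let $\Sigma$ be a simple module for its Clifford algebra. The
spin representation of $\so(U)$ on $\Sigma$ satisfies $[y,u]=y(u)$ for
$y\in\so(U)$ and $u\in U$. Let $W\subset U$ be a maximal isotropic subspace. Then
the following hold (see \cite{Ch} or \cite[\S 20.1]{FH}).
\begin{itemize}
\item[(S1)] The vectors of $\Sigma$ killed by $W$ form a line $\C w$. If
$y\in\so(U)$ preserves $W$, then $yw=\frac12\tr(y|_W)\,w$.
\item[(S2)] If $W'$ is maximal isotropic and $W\cap W'=0$, then the map
$\bigwedge W'\to\Sigma$, $\omega\mapsto\omega w$, is bijective.
\end{itemize}
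The vector $w$ is called a {\em pure spinor} of $W$.

\begin{lemma}\label{weight}
Let $W'$ be as in {\rm (S2)}, and let $\algt\subset\so(U)$ be an abelian subalgebra
that preserves $W'$ and is diagonalizable on $\Sigma$. Put
$\mu(y)=\frac12\tr(y|_{W'})$ for $y\in\algt$. Then $w$ has a nonzero component of
weight $-\mu$.
\end{lemma}
\begin{proof}
Let $\omega$ be the product of the vectors of a basis of $W'$. It shifts weights by
$2\mu$. The vector $\omega w$ is nonzero by (S2). It is killed by $W'$, so it has
weight $\mu$ by (S1).
\end{proof}

\section{The Lie algebra $A_2^{(2)}$ and its basic module}
\subsection{Construction of $A_2^{(2)}$}
Let $\algg=\mathfrak{sl}(3,\C)$ act on $V=\C^3$, with standard basis
$v_1,v_2,v_3$. Write $X^*$ for the adjoint of a matrix $X$ with respect to the form
$$(u,u')=u_1u_3'-u_2u_2'+u_3u_1'.$$
Then $\sigma(X)=-X^*$ is the diagram automorphism of $\algg$. Define matrices
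$Y_m$, with $m$ taken modulo 8, by
$$\begin{array}{llll}
Y_1=E_{21}+E_{32}, & Y_2=E_{13}, & Y_3=E_{12}-E_{23}, & Y_4=\diag(1,-2,1),\\
Y_5=E_{21}-E_{32}, & Y_6=E_{31}, & Y_7=E_{12}+E_{23}, & Y_8=\diag(1,0,-1).
\end{array}$$
The fixed subalgebra $\algg_{[0]}\cong\mathfrak{sl}(2,\C)$ of $\sigma$ has basis
$Y_7,Y_8,Y_1$, and the $(-1)$-eigenspace has basis $Y_2,\ldots,Y_6$.

Put $s=t^{-1/2}$. The twisted affine Lie algebra
$\hat\algg[\sigma]\subset\algg\otimes\C[s,s^{-1}]\oplus\C c$ has a basis consisting
of the central element $c$ and the vectors
$$x_m=\begin{cases}
Y_m\otimes s^{2j} & \text{if } 8j-1\le m\le 8j+1,\\
Y_m\otimes s^{2j+1} & \text{if } 8j+2\le m\le 8j+6,
\end{cases}\qquad m\in\Z.$$
Its canonical generators are $e_0=x_{-2}$, $e_1=\sqrt2\,x_{-1}$, $f_0=x_2$ and
$f_1=\sqrt2\,x_1$, and $h_1=2x_0$. Thus $m$ is the degree of $x_m$ in the gradation
with $\deg f_0=2$, $\deg f_1=1$, and $\algn_-$ is spanned by the $x_m$ with
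$m\ge1$. Modulo $\C c$, the $x_m$ have the same structure constants as the $Y_m$.

The basic module $L=L(\Lambda)$, $\Lambda=\Lambda_1$, has $\Lambda(h_0)=0$ and
$\Lambda(h_1)=1$, and $c$ acts on it as 1. It is graded,
$L=\bigoplus_{n\ge0}L_n$, with $L_0=\C v_\Lambda$ and $x_mL_n\subset L_{m+n}$.

\subsection{Difference and initial conditions}\label{secCount}
A pair of integers $a\le b$ is {\em allowed} if $b-a\ge9$ or one of the conditions
\eqref{allowed} holds, and {\em forbidden} otherwise. A partition
$\pi=(m_1\le\cdots\le m_r)$, possibly empty, is {\em admissible} if no two of its
parts form a forbidden pair (the difference condition) and no part equals 2 (the
initial condition). It is enough to test consecutive parts, since allowed pairs
have difference at least 5. We write $x(\pi)=x_{m_r}\cdots x_{m_1}$.

These are the monomials of \cite[Theorem 2.1]{S}. Indeed, the vector $X_i$ of
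\cite{S} is a nonzero multiple of $Y_{i+1}$, and $x_2=X_1(-\frac12)$. Up to a shift
by a multiple of 8, the forbidden pairs are
\begin{itemize}
\item all pairs within $[2,6]$ and all pairs within $[7,9]$;
\item the pairs in $[2,6]\times[10,14]$ with $a=6$ or $b=10$;
\item the pairs in $[7,9]\times[10,14]$ except $(7,12),(7,13),(7,14)$;
\item the pairs in $[2,6]\times[7,9]$ except $(2,9),(3,9),(4,9)$.
\end{itemize}
This is the list that defines the difference $\mathcal R$ condition in \cite{S}
(see also Remark \ref{ltRemark}).

Let $\mathcal A_k$ be the set of admissible partitions with all parts at most
$8k+1$.

\begin{lemma}\label{count}
$|\mathcal A_k|=2\cdot7^k$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Let $g(m)$ be the number of admissible partitions with largest part $m$. The second
column below says, according to \eqref{allowed}, when $8k+j$ may precede $8k+i$.
$$\begin{array}{c|l|c|c}
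i & \text{condition on } j & g(i) & g(8k+i)/7^{k-1},\ k\ge1\\ \hline
2 & j\le-7 & 0 & 2\\
3 & j\le-3 & 1 & 5\\
4,5,6 & j\le-3\text{ or }j=-1 & 1 & 7\\
7,8 & j\le1 & 2 & 14\\
9 & j\le4 & 4 & 28
\end{array}$$
We prove the lemma and the table together by induction. For $k=0$ we have
$\mathcal A_0=\{\emptyset,(1)\}$, and the third column is immediate. Assume both
for some $k\ge0$, and count in units of $7^k$. Then $|\mathcal A_k|=2$ and
$g(8k+2)+g(8k+3)=1$, while $g(8k+4),\ldots,g(8k+9)$ are $1,1,1,2,2,4$. Adding these
gives $|\mathcal A_{k+1}|=14$. For $k+1$ the five conditions on $j$ now give, in
turn,
$$2,\qquad 2+1+1+1=5,\qquad 5+2=7,\qquad 14,\qquad 14+2+5+7=28,$$
as claimed.
\end{proof}

\subsection{Leading terms}\label{secLead}
Denote the product in the symmetric square $S^2\algg$ by a dot. Let
$R\subset S^2\algg$ be the $\algg$-submodule generated by the highest weight vector
$Y_2\cdot Y_2$. It has dimension 27. For $N\in\Z$ define a linear map
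$S^2\algg\to\End L$, $r\mapsto r(N)$, by
$$(Y_\alpha\cdot Y_\beta)(N)=
\sum_{\substack{a+b=N\\ a\equiv\alpha,\ b\equiv\beta\ (\mathrm{mod}\ 8)}}
\no{x_ax_b}\,,$$
where the colons put the factor with the smaller index on the right. The sum is
finite on each vector of $L$.

\begin{lemma}\label{relations}
For $r\in R$, every $r(N)$ acts on $L$ as an element of $\hat\algg[\sigma]$.
\end{lemma}
\begin{proof}
The $x_m$ with $m\equiv2,6\pmod 8$ generate a subalgebra of type $A_1^{(1)}$ with
canonical central element $c$. By unitarity $L$ is a direct sum of level 1 standard
modules for this subalgebra. Hence $(Y_2\cdot Y_2)(N)=0$ for all $N$, by
\eqref{esquare}.

For any $r\in S^2\algg$, expand $[x_m,r(N)]$ by the Leibniz rule. Only finitely
many terms involve $c$ or need reordering, so the result differs from
$((\ad Y_m)r)(N+m)$ by an element of $\hat\algg[\sigma]$. Therefore the $r$ with
the stated property form a $\algg$-submodule, and it contains $Y_2\cdot Y_2$.
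\end{proof}

\begin{lemma}\label{leading}
For each forbidden pair $(a,b)$, the space $R$ contains an element
\begin{equation}\label{rab}
r=Y_a\cdot Y_b-\sum_{i\ge1,\ b-a+2i\le8}c_i\,Y_{a-i}\cdot Y_{b+i},\qquad c_i\in\C.
\end{equation}
\end{lemma}
\begin{proof}
Consider the $\algg$-module map
$$J:S^2\algg\to\mathfrak{gl}(3,\C),\qquad J(X\cdot Y)=XY+YX.$$
The table gives $J(Y_a\cdot Y_b)$ for all allowed pairs with $b-a\le8$, and for the
forbidden pairs with $b-a=7$ or $8$, where the value is 0. Here
$D_i=\diag(1,i,1)$.
$$\begin{array}{c|cccccccc}
a\bmod 8 & 1&2&3&4&5&6&7&8\\ \hline
b=a+8 & 2Y_6 & 0 & -2Y_2 & 2D_4 & -2Y_6 & 0 & 2Y_2 & 2D_0\\
b=a+7 & Y_5 & Y_7 & 0 & -Y_3 & -Y_5 & 0 & Y_1 & Y_3\\
b=a+6 & D_2 & & Y_8 & & D_2 & & Y_8 & \\
b=a+5 & & & & -Y_1 & & & -Y_7 &
\end{array}$$
Thus $J$ is onto and kills $Y_2\cdot Y_2$. Since $36-9=27$, we get $R=\ker J$.

Let $\zeta=\exp(2\pi\sqrt{-1}/8)$, $Z=\diag(\zeta^{-1},1,\zeta)$ and
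$\tau(X)=-ZX^*Z^{-1}$. Then $\tau(Y_m)=\zeta^mY_m$, $\tau(I)=-I$ and
$\tau(XY)=-\tau(Y)\tau(X)$. So for $a+b=N$ the matrix $J(Y_a\cdot Y_b)$ lies in the
$\zeta^{N+4}$-eigenspace $T_N$ of $\tau$. This is the line $\C Y_{N+4}$ if
$8\nmid N$, and the plane $\C Y_4+\C I$ if $8\mid N$.

List the pairs with sum $N$ and difference at most 8 in order of decreasing
difference. The list starts in one of the first two rows of the table, and each
step moves two rows down and one column to the right, cyclically. If $8\mid N$, the
first two pairs are allowed and their values span $T_N$. If $8\nmid N$, either the
first pair is allowed and its value spans $T_N$, or its value is 0 and the second
pair has these properties. In all cases the value of a forbidden pair is a linear
combination of the values of earlier pairs. This gives \eqref{rab}.
\end{proof}

For $r$ as in \eqref{rab} we have
$$r(a+b)=\sum_{j\in\Z}\Big(\no{x_{a-8j}x_{b+8j}}
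-\sum_i c_i\,\no{x_{a-i-8j}x_{b+i+8j}}\Big).$$
Since $|d+16j|\ge d$ for $0\le d\le8$, this has the form
\begin{equation}\label{lt}
r(a+b)=\gamma_0\,\no{x_ax_b}+\sum_{i\ge1}\gamma_i\,\no{x_{a-i}x_{b+i}}\,,
\qquad \gamma_0\in\{1,2\}.
\end{equation}

\begin{proposition}\label{span}
The vectors $x(\pi)v_\Lambda$, where $\pi$ runs through the admissible partitions
of $n$, span $L_n$.
\end{proposition}
\begin{proof}
Let $F_p\subset L$ be spanned by the products of at most $p$ of the $x_m$,
$m\in\Z$, applied to $v_\Lambda$. On $\gr L=\bigoplus_pF_p/F_{p-1}$ the $x_m$
induce commuting operators $\bar x_m$ of degree 1, which generate $\gr L$ from
$v_\Lambda$. If $m\le0$ or $m=2$, then $x_mv_\Lambda\in F_0$, and so $\bar x_m=0$.

If $(a,b)$ is forbidden, then Lemma \ref{relations} and \eqref{lt} express
$\bar x_a\bar x_b$ as a linear combination of the $\bar x_{a-i}\bar x_{b+i}$ with
$1\le i<a$. In a monomial with positive indices, this substitution keeps the number
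and the sum of the indices and increases the sum of their squares. Hence repeated
substitution stops, and the admissible monomials span $\gr L$. So the admissible
$x(\pi)v_\Lambda$ span $L$, and they are homogeneous.
\end{proof}

\begin{remark}\label{ltRemark}
This also reproves \cite[Lemma 2.1]{S}, which says that the forbidden pairs are
exactly the leading terms of relations. On quadratic monomials of a fixed weight
and degree, the order of \cite{S} is the order by $b-a$, so \eqref{lt} has leading
term $x_ax_b$. There are no further leading terms, because the number of forbidden
pairs with sum $N$ equals the dimension of the part of $\ker J$ of degree $N$
modulo 8.
\end{remark}

\subsection{Finite dimensional quotients}\label{secQuot}
The subalgebra $\algp=\algn_-\oplus\C h_1\oplus\C e_1$ consists of all polynomials
$y\in\algg[s]$ with $y(-s)=-y(s)^*$. Fix $k\ge1$. By interpolation, evaluation at
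$s=0,1,\ldots,k$ maps $\algp$ onto the semisimple Lie algebra
$$\alga=\algg_{[0]}\oplus\algg^{\oplus k}.$$
In this way every $\alga$-module is an $\algn_-$-module.

\begin{proposition}\label{quotient}
There are an $\alga$-module $M$ with $\dim M\ge2\cdot7^k$ and a surjective
$\algn_-$-module map $\phi:L\to M$.
\end{proposition}
\begin{proof}
Let $U$ be the space of functions $u:\{-k,\ldots,k\}\to V$. It has dimension
$6k+3$ and carries the nondegenerate symmetric form
$$\langle u,u'\rangle=\sum_{z=-k}^{k}(-1)^z\binom{2k}{k+z}\big(u(z),u'(-z)\big).$$
Let $\algp$ act by $(yu)(z)=y(z)u(z)$. Since $y(-z)=-y(z)^*$, this action gives an
embedding $\alga\subset\so(U)$.

Let $W\subset U$ consist of the polynomial functions $u=(u_1,u_2,u_3)$ with
$$\deg u_1\le k,\qquad \deg u_2<k,\qquad \deg u_3<k.$$
For $u,u'\in W$ the number $\langle u,u'\rangle$ is, up to sign, the $2k$-th
difference of a polynomial of degree less than $2k$, so it is zero. As
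$\dim W=3k+1$, the subspace $W$ is maximal isotropic. Let $w\in\Sigma$ be a pure
spinor of $W$.

The elements $e_1=\sqrt2(E_{12}+E_{23})$, $f_0=sE_{13}$ and $h_1=\diag(2,0,-2)$
preserve $W$. The first two are nilpotent, and $\tr(h_1|_W)=2(k+1)-2k=2$. By (S1),
$$e_1w=0,\qquad f_0w=0,\qquad h_1w=w.$$
Since $\Sigma$ is finite dimensional, $\mathfrak{sl}(2,\C)$ theory gives
$f_1^2w=0$. By \eqref{presentation}, $v_\Lambda\mapsto w$ extends to a surjection
$\phi$ of $L$ onto
$$M=\univ(\algn_-)w=\univ(\algp)w=\univ(\alga)w.$$

It remains to find $2\cdot7^k$ weights of $M$ for the Cartan subalgebra
$\algt\subset\alga$ of tuples $H=(H_0,\ldots,H_k)$ of diagonal matrices. Put
$A_0=\C v_3$. For each $z=1,\ldots,k$ choose
$$A_z\in\{\,0,\ \C v_2,\ \C v_1+\C v_3\,\},\qquad\text{and put } A_{-z}=A_z^\perp.$$
Note that $A_z$ and $A_{-z}$ are complementary coordinate subspaces of $V$. The
space
$$W'=\{u\in U\mid u(z)\in A_z\text{ for all }z\}$$
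is $\algt$-stable, isotropic and of dimension $3k+1$. If $u\in W'$, then for each
$z=1,\ldots,k$ every coordinate of $u$ vanishes at $z$ or at $-z$, and also
$u_1(0)=0$. So $u_2$ and $u_3$ have at least $k$ zeros, and $u_1$ has at least
$k+1$. Therefore $W\cap W'=0$.

By Lemma \ref{weight}, $-\mu$ is a weight of $M$, where
$\mu(H)=\frac12\tr(H|_{W'})$. For $z>0$ we have
$\tr(-H_z^*|_{A_z^\perp})=-\tr(H_z|_{V/A_z})=\tr(H_z|_{A_z})$, so the points $z$
and $-z$ contribute equally to this trace. Writing $\varepsilon_i$ for the $i$-th
diagonal entry, we get
$$\mu=(\tfrac12\varepsilon_3,\mu_1,\ldots,\mu_k),$$
where $\mu_z$ is $0$, $\varepsilon_2$ or $-\varepsilon_2$ according to the choice
of $A_z$. The choices are arbitrary, and the set of weights of $M$ is invariant
under the Weyl group of $\alga$. Hence it contains all the $2\cdot7^k$ weights
\[
(\pm\tfrac12\varepsilon_3,\nu_1,\ldots,\nu_k),\qquad
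\nu_z\in\{0,\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3\}.\qedhere
\]
\end{proof}

\subsection{The main result}
\begin{theorem}[Siladi\'c]\label{main}
The vectors $x(\pi)v_\Lambda$, where $\pi$ runs through the admissible partitions,
form a basis of the basic $A_2^{(2)}$-module $L(\Lambda_1)$.
\end{theorem}
\begin{proof}
They span by Proposition \ref{span}. Fix $k\ge1$, take $\phi:L\to M$ from
Proposition \ref{quotient}, and let $M'$ be the span of the vectors
$\phi(x(\pi)v_\Lambda)$, $\pi\in\mathcal A_k$. We show by induction on $n$ that
$\phi(L_n)\subset M'$.

By Proposition \ref{span} we need only treat $\phi(x(\pi)v_\Lambda)$ for a
partition $\pi$ of $n$ with a part $m>8k+1$. Then $x_m=Y_m\otimes s^j$ with $j>2k$.
The element
$$Y_m\otimes s^{j-2k}(s^2-1)(s^2-4)\cdots(s^2-k^2)$$
vanishes at $s=0,1,\ldots,k$, so it acts on $M$ as zero. Thus $x_m$ acts on $M$ as
a linear combination of $x_{m-8},\ldots,x_{m-8k}\in\algn_-$. It follows that
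$\phi(x(\pi)v_\Lambda)$ lies in $\sum_{i<n}\phi(L_i)\subset M'$.

Hence $M'=M$. By Lemma \ref{count}, we have $2\cdot7^k$ vectors spanning a space of
dimension at least $2\cdot7^k$, so they are linearly independent. Then so are the
$x(\pi)v_\Lambda$, $\pi\in\mathcal A_k$. Every finite set of admissible partitions
lies in some $\mathcal A_k$, and the theorem follows.
\end{proof}

\section{Combinatorial identities}
The character of $L$ enters only now. Put $q_i=e^{-\alpha_i}$. The level 1
character formula \cite[\S 12.13]{K} and Jacobi's triple product identity give
\begin{equation}\label{char}
e^{-\Lambda}\ch L
=\frac{\sum_{j\in\Z}q_0^{j(j-1)/2}q_1^{j^2}}{\prod_{n\ge1}(1-q_0^nq_1^{2n})}
=\prod_{n\ge0}(1+q_0^nq_1^{2n+1})(1+q_0^{n+1}q_1^{2n+1}).
\end{equation}
As in \cite{S}, we compare two specializations of \eqref{char} with
Theorem \ref{main}.

\begin{theorem}[Siladi\'c]\label{colors}
There are as many partitions of $n$ into parts congruent to $\pm1$ modulo $6$ as
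partitions of $n$ in two colors with the following properties. Parts of the second
color are greater than $1$ and congruent to $\pm1$ modulo $6$. Consecutive parts
differ by at least $4$, and
\begin{itemize}
\item if they differ by $6$, at least one has the first color;
\item if they differ by $4$ or $5$, both have the first color;
\item if they differ by $4$, their sum is not congruent to $\pm4$ modulo $12$.
\end{itemize}
\end{theorem}
\begin{proof}
For $q_0=q_1=q$ the product in \eqref{char} is
$$\prod_{3\nmid n}(1+q^n)=\prod_{n\equiv\pm1\ (\mathrm{mod}\ 6)}(1-q^n)^{-1}.$$
The vectors $x_{8j+1},\ldots,x_{8j+8}$ get the degrees $6j+d$ with
$d=1,1',2,3,4,5',5,6$, where a prime marks the second color. Under this relabelling
the initial condition excludes $1'$, and the second column of the table in the
proof of Lemma \ref{count} becomes the stated difference conditions.
\end{proof}

In the arXiv text of \cite[Theorem 3.1]{S} the words ``and'' and ``or'' in the
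color conditions are interchanged; the case $n=6$ shows that this is a misprint.

\medskip\noindent{\bf Proof of Theorem A.} For $q_0=q^2$ and $q_1=q$, formula
\eqref{char} reads
$$\sum_{n\ge0}(\dim L_n)\,q^n=\prod_{n\ge1}(1+q^{2n-1}).$$
By Theorem \ref{main}, $\dim L_n$ is the number of admissible partitions of $n$.
\qed

\end{document}
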